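\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Local universal optimality of extremal lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice is locally universally optimal if it has a neighborhood, among lattices of the same covolume, in which it minimizes every Gaussian energy. We prove that every extremal even unimodular lattice of dimension $n\equiv 0,8 \pmod{24}$ has this property, unless $n=32$. The same holds, with no exception, for extremal $2$-modular lattices with $n\equiv 0,4\pmod{16}$ and extremal $3$-modular lattices with $n\equiv 0,2\pmod{12}$. It follows that these lattices are local minima of the Epstein zeta function at every $s>0$, and that their zeta functions have no positive real zeros.
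\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Many optimization problems for lattices are governed by the theta function. If $L\subset\R^n$ is a lattice of covolume one, let
\[
  \Theta_L(t)=\sum_{x\in L}e^{-\pi t|x|^2}\qquad(t>0).
\]
For other lattices we use the same notation after rescaling to covolume one. The behavior of $\Theta_L(t)$ as $t\to\infty$ determines the packing density of $L$, and its Mellin transform gives the Epstein zeta function $\zeta(L,s)=\sum_{x\ne0}|x|^{-2s}$.

Occasionally one lattice minimizes $\Theta_L(t)$ for all $t$ at once. Montgomery \cite{Mon} proved this for the hexagonal lattice. Cohn, Kumar, Miller, Radchenko and Viazovska \cite{CKMRV} proved it for $E_8$ and the Leech lattice, even among non-lattice configurations, and a recent preprint of Luo and Wei \cite{LW} treats $D_4$. In higher dimensions the global problem contains the lattice packing problem, and one turns to its local version. We call $L$ \emph{locally universally optimal} if it has a neighborhood $U$, in the space of isometry classes of lattices of covolume one, such that
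\[
  \Theta_{L'}(t)>\Theta_L(t)\quad\text{for all } L'\in U\setminus\{L\}\text{ and all }t>0.
\]

Sarnak and Str\"ombergsson \cite{SS} showed that $D_4$, $E_8$ and the Leech lattice are strict local minima for every $t$. Coulangeon \cite{Cou} extended their method to any lattice whose shells are spherical $4$-designs. Such a lattice is a local minimum of $\Theta_L(t)$ for large $t$ and of $\zeta(L,s)$ for $s>n/2$. It is also a local minimum at $0<s<n/2$ \emph{provided} that $\zeta(L,s)<0$. (See \cite{CS} for related results on periodic sets.) The main source of such lattices is the theory of extremal lattices, and the question remains which of them are local minima for all $t$ and all $s$. Some are not: Heimendahl, Marafioti, Thiemeyer, Vallentin and Zimmermann \cite{HMTVZ} found that the extremal even unimodular lattices of dimension $32$ are local \emph{maxima} at $t=1$. A given theta series can be examined numerically, but we know of no earlier result that applies in general dimension. In this paper we answer the question.

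We first recall the definitions. Let $p\in\{1,2,3\}$. An even lattice $L$ is \emph{$p$-modular} if $\sqrt p\,L^*$ is isometric to $L$, so that $1$-modular means even unimodular. Put
\[
  w=\frac{24}{p+1},\qquad \Pi=\prod_{m=1}^\infty(1-q^m)(1-q^{pm}),\qquad \Delta=q\,\Pi^w,
\]
where $q=e^{2\pi iz}$. For $p=1,2,3$, let $\vartheta$ be the theta series of $E_8$, $D_4$, $A_2$, which has weight $k_0=4,2,1$, respectively. Let $\M_k$ be the space of polynomials of weight $k$ in $\vartheta$ and $\Delta$, where $k_0\mid k$. A form in $\M_k$ is determined by its coefficients of $q^0,\dots,q^\ell$, where
\[
  \ell=\lfloor k/w\rfloor.
\]
By work of Hecke and Quebbemann \cite{Que}, the series $\sum_{x\in L}q^{|x|^2/2}$ lies in $\M_k$ if $L$ is $p$-modular of dimension $n=2k$. The lattice is \emph{extremal} if this series is $1+O(q^{\ell+1})$.

We begin with a positivity theorem for $\M_k$.

\begin{thm}\label{pos}
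Suppose that $f\in\M_k$ and that the coefficients of $q^0,\dots,q^\ell$ in $f$ are non-negative. Then every coefficient of $f/\Pi^k$ is non-negative.
\end{thm}

Venkov \cite{Ven} and Bachoc and Venkov \cite{BV} proved that every shell of an extremal $p$-modular lattice is a spherical $4$-design when
\begin{equation}\label{dims}
\begin{aligned}
  p&=1 \text{ and } n\equiv0,8\pmod{24},\\
  p&=2 \text{ and } n\equiv0,4\pmod{16},\text{ or}\\
  p&=3 \text{ and } n\equiv0,2\pmod{12}.
\end{aligned}
\end{equation}
Our main result covers all of these lattices.

\begin{thm}\label{main}
Let $L$ be an extremal $p$-modular lattice whose dimension satisfies \eqref{dims}. Then $L$ is locally universally optimal if and only if $(p,n)\neq(1,32)$.
\end{thm}

\begin{rem}
The theorem applies to the Coxeter--Todd lattice $K_{12}$, the Barnes--Wall lattice $BW_{16}$, Quebbemann's lattice $Q_{32}$, and all extremal even unimodular lattices of dimensions $48$, $56$, $72$ and $80$, among them Nebe's lattice \cite{Nebe}. Extremal lattices occur in only finitely many dimensions. For $p=1$ this is due to Mallows, Odlyzko and Sloane \cite{MOS}, and the bound of \cite{JR} is $n\le163264$. Our proof is uniform in $n$ and does not use these bounds.
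\end{rem}

\begin{cor}\label{zeta}
Let $L$ be as in Theorem~\ref{main}, with $(p,n)\ne(1,32)$, rescaled to covolume one.
\begin{enumerate}
\item In a fixed neighborhood, $L$ is the unique minimizer of $\zeta(\cdot,s)$ for every $s>0$ with $s\neq n/2$, and of $\zeta'(\cdot,0)$.
\item In the same neighborhood, $L$ is the unique minimizer of $\sum_{x\ne0}f(|x|^2)$ for every nonzero completely monotonic function $f$ for which this sum converges on $L$.
\item We have $\Theta_L(t)<1+t^{-n/2}$ for all $t>0$, and $\zeta(L,s)<0$ for $0<s<n/2$.
\end{enumerate}
\end{cor}

Thus the sign condition in Coulangeon's theorem holds for all of these lattices. Theorem~\ref{pos} also gives a global statement within the class of modular lattices, with no restriction on the dimension.

\begin{cor}\label{genus}
Let $L$ and $L'$ be $p$-modular lattices of the same dimension. If $L$ is extremal and $L'$ is not, then $\Theta_{L'}(t)>\Theta_L(t)$ for all $t>0$.
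\end{cor}

\begin{rem}
Some condition like \eqref{dims} is needed in Theorem~\ref{main}, since the extremal lattice $E_8\oplus E_8$ is not a local minimum. The theorem compares $L$ only with nearby lattices, and we make no claim about other periodic sets.
\end{rem}

As in \cite{SS} and \cite{Cou}, the design property reduces the problem to a differential inequality for the theta series $F$ of $L$. It holds term by term for large $t$, but near $t=1$ the terms cancel to within a quantity that is exponentially small in $n$. To get around this we write $F=E-S$, where $E$ is an Eisenstein series, and control the cusp form $S$ through its first $\ell$ coefficients. Jenkins and Rouse \cite{JR} used this decomposition to study the coefficients of $F$. The differential operator annihilates the two largest terms of $E$, and Theorem~\ref{pos} expands $S$ as a sum of positive terms. This leaves no serious cancellation.

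Section~\ref{prelim} contains the reduction and the estimates for $E$. Theorems~\ref{pos} and \ref{main} are proved in Sections~\ref{proofpos} and \ref{proofmain}, and the corollaries in Section~\ref{proofcor}.

\section{Preliminaries}\label{prelim}

We regard modular forms as functions of $t>0$ by setting
\[
  z=\frac{it}{\sqrt p},\qquad q=e^{-\lambda t},\qquad \lambda=\frac{2\pi}{\sqrt p}.
\]
The theta series of a $p$-modular lattice $L$ then becomes $\Theta_L(t)$. By \cite{Que}, $\M_k$ is the space of all holomorphic modular forms of weight $k$ on $\Gamma_0(p)$ with character $\chi$ that satisfy
\begin{equation}\label{fe}
  f(1/t)=t^kf(t).
\end{equation}
Here $\chi=\left(\frac{-3}{\cdot}\right)^k$ if $p=3$, and $\chi$ is trivial otherwise.

Let $D=q\,\frac{d}{dq}$ and $\kappa=(k+1)/(\lambda t)$, and define
\[
  \cL f=tf''(t)+(k+1)f'(t)=\lambda^2t\,(D^2-\kappa D)f.
\]
Since $t^{k/2+1}\cL f=\big((t\frac{d}{dt})^2-\frac{k^2}{4}\big)(t^{k/2}f)$, equation \eqref{fe} implies that $\cL f$ has the same sign at $t$ and at $1/t$.

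The Hessian computation in the next lemma is that of \cite{SS} and \cite{Cou}. We include a proof because we need the neighborhood to be independent of $t$.

\begin{lem}\label{hess}
Let $L$ be a lattice of covolume one and dimension $n=2k$ that is isometric to $L^*$ and whose shells are spherical $4$-designs. If $\cL\Theta_L(t)>0$ for all $t\ge1$, then $L$ is locally universally optimal. If $\cL\Theta_L(t)<0$ for some $t$, then $L$ is a strict local maximum for that $t$.
\end{lem}

\begin{proof}
The lattices near $L$ are isometric to $L_s=e^{sB/2}L$, where $s\ge0$ is small and $B$ is symmetric with $\tr B=0$ and $\tr B^2=1$. Put $b_x=x^TBx/|x|^2$. On each shell, the averages of $b_x$, $b_x^2$ and $x^TB^2x/|x|^2$ are $0$, $\sigma$ and $1/n$, where $\sigma=2/(n(n+2))$. Hence at $s=0$,
\[
  \frac{d}{ds}\Theta_{L_s}(t)=0,\qquad
  \frac{d^2}{ds^2}\Theta_{L_s}(t)=\sigma t^2\Theta_L''+\frac tn\Theta_L'=\sigma t\,\cL\Theta_L(t).
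\]
This proves the second assertion. By compactness, it also gives a neighborhood that works for $1\le t\le t_0$, for any fixed $t_0$.

To treat large $t$, write $x^Te^{sB}x=|x|^2(1+u_x)$, so that $|u_x-sb_x|\le s^2$ for $s\le1$. Since $|b_x|\le1$, the averages above show that some minimal vector $v$ has $b_v\le-\sigma/2$. So $u_v\le-\sigma s/4$ if $s\le\sigma/4$. Apply $e^{-y}\ge1-y$ with $y=\pi t|x|^2u_x$ for $x\neq v$, and apply $e^{-y}\ge1-y+y^2/2$, which holds for $y\le0$, for $x=v$. We obtain
\[
  \Theta_{L_s}(t)-\Theta_L(t)\ge s^2\Big(\frac{(\pi\sigma t|v|^2)^2}{32}e^{-\pi t|v|^2}-\pi t\sum_{x\in L}|x|^2e^{-\pi t|x|^2}\Big).
\]
The sum is $O(e^{-\pi t|v|^2})$ for $t\geq 1$, so the bracket is positive for $t\ge t_0$, where $t_0$ depends only on $L$. Finally, Poisson summation gives $\Theta_{L_s}(t)=t^{-k}\Theta_{e^{-sB/2}L^*}(1/t)$, which reduces the range $t\le1$ to the range $t\ge1$.
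\end{proof}

Next we describe the Eisenstein series in $\M_k$, assuming that $k\ge2w$. If $p=1$, let $E$ be the usual series $E_k$. If $p>1$, let
\[
  E=1+\sum_{\substack{c\ge1,\ p\mid c\\ (c,d)=1}}\frac{\chi(d)}{(cz+d)^k}
  +\frac{i^k}{p^{k/2}}\sum_{\substack{c\ge1,\ p\nmid c\\ (c,d)=1}}\frac{\chi(c)}{(cz+d)^k}.
\]
This is the Eisenstein series of $\Gamma_0(p)$ at $\infty$ plus its image under $f(t)\mapsto t^{-k}f(1/t)$. In all cases $E=1+\sum_{m\ge1}e_mq^m$ lies in $\M_k$ and has real coefficients.

\begin{lem}\label{eis}
Let $k\ge2w$, and put $C=1.2$ if $p=1$ and $C=2.4$ if $p>1$. Then
\begin{equation}\label{em}
  0.99\,\frac{\lambda^km^{k-1}}{(k-1)!}\le e_m\le1.01\,\frac{\lambda^km^{k-1}}{(k-1)!}\qquad(m\ge1)
\end{equation}
and
\begin{equation}\label{tail}
  t\,|\cL E(t)|\le C\,k(k+1)(t^2+p)^{-k/2}\qquad(1\le t\le2).
\end{equation}
\end{lem}

\begin{proof}
Apply the Lipschitz formula to each residue class of $d$ modulo $c$. The terms with $c=1$ contribute $\lambda^km^{k-1}/(k-1)!$ to $e_m$. The others give a relative error of at most $\zeta(k-1)-1$, plus $p^{1-k/2}\zeta(k-1)$ if $p>1$. This is less than $0.01$.

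For \eqref{tail} we use the identity
\[
  \cL(iut+v)^{-k}=-i\,k(k+1)\,uv\,(iut+v)^{-k-2}.
\]
It shows that the terms $1$ and $t^{-k}$ of $E$ are annihilated. Up to factors of modulus one, the other terms are among the functions $(iut\pm v)^{-k}$, where $(u,v)=(c,\sqrt p\,d)$ or, if $p>1$, $(u,v)=(\sqrt p\,c,d)$, with $c,d\ge1$. Since $2tuv\le u^2t^2+v^2$, we get
\[
  t\,|\cL E|\le k(k+1)\sum_{(u,v)}(u^2t^2+v^2)^{-k/2}.
\]
In either family, $(u^2t^2+v^2)/(t^2+p)=\rho_1c^2+\rho_2d^2$ with $\rho_1+\rho_2\ge1$ and $\rho_1,\rho_2\ge1/7$. As $k\ge12$, each family contributes at most $(t^2+p)^{-k/2}$ times
\[
  \sum_{c,d\ge1}\Big(1+\frac{c^2-1}{2}+\frac{d^2-1}{7}\Big)^{-6}=1.13\ldots<1.2.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{pos}}\label{proofpos}

We construct a basis of $\M_k$ from the classical generating function for Faber polynomials. Duke and Jenkins \cite{DJ} gave a related generating function for the echelon basis in level one.

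Let $g=w/k_0$, $N=k/k_0$ and $x=q^{1/g}$. Since $\vartheta$ and $1/\Pi$ have non-negative coefficients,
\[
  \gamma(x):=\frac{\vartheta}{x\,\Pi^{k_0}}=\frac1x+\sum_{i\ge1}\gamma_ix^i\qquad\text{with }\gamma_i\ge0.
\]
As $\Delta=(x\Pi^{k_0})^g$, the space $\M_k$ is spanned by the series $x^N\Pi^k\gamma^j$ with $0\le j\le N$ and $j\equiv N\pmod g$.

Define polynomials $\Phi_j$ of degree $j$ by $\Phi_0=1$ and
\[
  \sum_{j\ge1}\Phi_j(X)\frac{y^j}{j}=-\log\big(y\gamma(y)-yX\big).
\]
Because $y\gamma(y)$ is a power series in $y^g$, every exponent in $\Phi_j$ is congruent to $j$ modulo $g$. Now
\[
  y\gamma(y)-y\gamma(x)=\Big(1-\frac yx\Big)\Big(1-\sum_{i,j\ge1}\gamma_{i+j-1}x^iy^j\Big).
\]
Taking logarithms, we see that $\Phi_j(\gamma(x))-x^{-j}$ is a power series in $x$ with non-negative coefficients and no constant term. Therefore, for $0\le m\le\ell$, the form
\[
  G_m=x^N\,\Pi^k\,\Phi_{N-gm}(\gamma(x))\in\M_k
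\]
satisfies
\[
  \frac{G_m}{\Pi^k}=q^m+\sum_{i>\ell}c(m,i)q^i\qquad\text{with }c(m,i)\ge0.
\]
Here we used that $x^N=q^{k/w}$ and $k/w\ge\ell$.

The $G_m$ form a basis of $\M_k$. If $f/\Pi^k=\sum h_mq^m$, it follows that $f=\sum_{m=0}^\ell h_mG_m$. The hypothesis on $f$ implies that $h_0,\dots,h_\ell\ge0$, since $\Pi^{-k}$ has non-negative coefficients. So $h_m\ge0$ for all $m$, and Theorem~\ref{pos} is proved.

\section{Proof of Theorem~\ref{main}}\label{proofmain}

Write $F=\Theta_L=1+\sum_{m>\ell}a_mq^m$, where $a_m\ge0$. By Lemma~\ref{hess}, it suffices to determine the sign of $\cL F$ for $t\ge1$. We have
\begin{equation}\label{termwise}
  \cL F=\lambda^2t\sum_{m>\ell}m(m-\kappa)a_mq^m,
\end{equation}
which is positive if $\kappa\le\ell+1$. So we may assume that $\kappa\ge\ell+1$, that is,
\begin{equation}\label{range}
  1\le t\le T:=\frac{k+1}{\lambda(\ell+1)}.
\end{equation}
Condition \eqref{dims} says that
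\[
  k=w(\ell+\delta),\qquad \delta\in\{0,k_0/w\},
\]
and $k_0/w=\frac13,\frac14,\frac16$ for $p=1,2,3$. In particular $T\le w/\lambda<2$.

\subsection*{The case $\ell\le1$}
If $\ell=0$ or $(p,k)=(3,6)$, then $T<1$ and there is nothing to prove. Apart from $(p,k)=(1,16)$, the remaining forms are
\[
\begin{array}{ll}
 (p,k)=(1,12): & F=1+196560q^2+16773120q^3+\cdots,\\
 (p,k)=(2,8): & F=1+4320q^2+61440q^3+\cdots,\\
 (p,k)=(2,10): & F=1+3960q^2+168960q^3+2094840q^4+\cdots,\\
 (p,k)=(3,7): & F=1+756q^2+8736q^3+\cdots.
\end{array}
\]
Here $2\le\kappa\le(k+1)/\lambda<3$. If $\kappa_1\le\kappa\le\kappa_2<3$, then $q\ge q_1:=e^{-(k+1)/\kappa_1}$, and \eqref{termwise} is positive provided that
\[
  2(\kappa_2-2)a_2<3(3-\kappa_2)a_3q_1+4(4-\kappa_2)a_4q_1^2.
\]
The following intervals cover the required ranges. We keep the term $a_4$ only when $k=10$.
\[
\begin{array}{c|c|r|r}
 (p,k) & [\kappa_1,\kappa_2] & \text{left side}\le & \text{right side}\ge\\ \hline
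 (1,12) & [2,\,2.07] & 27519 & 70000\\
 (2,8) & [2,\,2.03] & 260 & 1980\\
 (3,7) & [2,\,2.21] & 318 & 379\\
 (2,10) & [2,\,2.2] & 1584 & 1900\\
 (2,10) & [2.2,\,2.3] & 2376 & 3030\\
 (2,10) & [2.3,\,2.4] & 3168 & 3480\\
 (2,10) & [2.4,\,2.48] & 3802 & 4020
\end{array}
\]

If $(p,k)=(1,16)$, then $F=E_4^4-960E_4\Delta$. At $t=1$ we have $E_2=3/\pi$ and $E_6=0$, and Ramanujan's differential equations give
\[
  (D^2-\kappa D)F=\frac{85}{162}\,E_4^4\Big(E_4-\frac{72}{5\pi^2}\Big).
\]
This is negative, because $E_4=1.4557\ldots$ at $t=1$ and $72/(5\pi^2)=1.4590\ldots$. We recover the local maximum found in \cite{HMTVZ}.

\subsection*{The case $\ell\ge2$}
We will use the following constants, each of which is explained where it first appears.
\[
\begin{array}{c|ccccccc}
 p & \lambda & \alpha & Y & Z & \beta & P & A_0\\ \hline
 1 & 6.283\ldots & 0.06 & 0.70 & 20 & 0.85 & 0.956 & 4\\
 2 & 4.442\ldots & 0.12 & 0.75 & 14 & 0.75 & 0.907 & 6\\
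 3 & 3.627\ldots & 0.19 & 1.70 & 12 & 0.50 & 0.846 & 7.5
\end{array}
\]

Let $S=E-F$. This form has constant term zero, and its next $\ell$ coefficients are $e_1,\dots,e_\ell>0$. By Theorem~\ref{pos},
\[
  S=\Pi^k\sum_{m\ge1}h_mq^m\qquad\text{with all }h_m\ge0.
\]
If $\Pi^{-k}=\sum b_jq^j$, then $h_m=\sum_{j=1}^me_jb_{m-j}$ for $m\le\ell$. So $h_\ell\ge e_\ell$, and more generally $h_\ell\ge\sum_{j=1}^me_{j+\ell-m}b_{m-j}$. With \eqref{em} this gives
\begin{equation}\label{ratio}
  \frac{h_m}{h_\ell}\le1.03\Big(\frac m\ell\Big)^{k-1}\le1.03\,e^{-w(\ell-m)}\qquad(1\le m\le\ell).
\end{equation}
The second inequality follows from $k-1\ge w\ell-1$ and $\log(1-u)\le-u-u^2/2$.

Put $a=-k\,D\Pi/\Pi$. This is a power series in $q$ with non-negative coefficients, so $Da\ge0$ and $a$ decreases with $t$. Since $t^{w/2}\Delta$ is invariant under $t\mapsto1/t$, its derivative vanishes at $t=1$. This determines $a(1)$, and for $t\ge1$ we get
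\begin{equation}\label{abound}
  0\le a\le k\Big(\frac1w-\frac1{2\lambda}\Big)\le\min(\alpha\ell,\ 0.029k).
\end{equation}
From $D(\Pi^kq^m)=(m-a)\Pi^kq^m$ and $Da\ge0$ we obtain
\begin{equation}\label{DS}
  (D^2-\kappa D)S\le\Pi^k\sum_{m\ge1}(m-a)(m-a-\kappa)\,h_mq^m.
\end{equation}
We estimate the sum in units of $h_\ell q^\ell$, in three ranges of $m$.

\emph{The range $a\le m\le\ell+1$.} Since $\kappa\ge\ell+1$, these terms are all at most zero. The term $m=\ell$ is at most $-(1-\alpha)\ell(\kappa-\ell)$.

\emph{The range $m<a$.} By \eqref{abound}, this range is empty unless $k\ge35$. It has fewer than $k$ terms, and each has $(m-a)(m-a-\kappa)\le a(a+\kappa)\le k^2$. We also have $q^{m-\ell}\le e^{w\ell}\le e^k$, and $h_m/h_\ell\le1.03\,(0.19)^{k-1}$ by \eqref{ratio}. The total is at most $6k^3(0.52)^k<0.01$.

\emph{The range $m\ge\ell+2$.} Here we use the functional equation. The function
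\[
  H(t)=S/\Delta^{k/w}=\sum_{m\ge1}h_me^{-\lambda(m-\ell-\delta)t}
\]
is an even function of $\log t$, and so $H'''(1)+3H''(1)=0$. With $\phi(r)=r^2(\lambda r-3)$, this reads
\[
  \sum_{j\ge1}\phi(j-\delta)\,h_{\ell+j}e^{-\lambda j}
  =\sum_{j=0}^{\ell-1}(j+\delta)^2\big(\lambda(j+\delta)+3\big)\,h_{\ell-j}e^{\lambda j}.
\]
Every term on the left is non-negative, because $\lambda(1-\delta)>3$. By \eqref{ratio}, the right side is at most
\[
  1.03\,h_\ell\sum_{j\ge0}(j+\delta)^2\big(\lambda(j+\delta)+3\big)e^{(\lambda-w)j}\le Yh_\ell.
\]
Indeed, the last series increases with $\delta$, and at $\delta=k_0/w$ it is less than $0.64$, $0.70$, $1.61$ for $p=1,2,3$. Next, $\phi(2-\delta)\ge Z$. Both $\phi(r)/r^3$ and $(j-\delta)/j$ are non-decreasing, so $\phi(j-\delta)\ge Z(j/2)^3$ for $j\ge2$. For $m=\ell+j$ it follows that
\[
  (m-a)(m-a-\kappa)\le(\ell+j)(j-1)\le\frac{\ell(j+2)(j-1)}2\le\frac{\ell j^3}4\le\frac{2\ell}Z\,\phi(j-\delta).
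\]
As $q\le e^{-\lambda}$, this range contributes at most $2\ell Y/Z$.

Now $\kappa-\ell\ge1$ and $1-\alpha-0.01-2Y/Z\ge\beta$. Hence \eqref{DS} gives
\[
  -t\,\cL S\ge\beta\,\lambda^2t^2(\kappa-\ell)\cdot\ell\,e_\ell\,q^\ell\,\Pi^k.
\]
In the range \eqref{range} we have $t^2(\kappa-\ell)-T^2=(T-t)(\ell t-T)\ge0$, and therefore
\begin{equation}\label{LS}
  -t\,\cL S\ge\beta\Big(\frac{k+1}{\ell+1}\Big)^2\,\ell\,e_\ell\,q^\ell\,\Pi^k.
\end{equation}

It remains to compare \eqref{LS} with \eqref{tail}. By \eqref{em} and Stirling's formula,
\[
  \ell\,e_\ell\ge0.98\sqrt{\frac k{2\pi}}\Big(\frac{e\lambda}w\Big)^k\Big(1+\frac\delta\ell\Big)^{-k}
  \ge0.7\sqrt{\frac k{2\pi}}\Big(\frac{e\lambda}w\Big)^ke^{-w\delta}.
\]
In the second step we used $(1+u)\log(1+u)\le u+u^2/2$ and $w\delta^2/(2\ell)\le1/3$. Evaluating the product $\Pi$ at $t=1$ shows that $\Pi^w\ge P$ for $t\ge1$. Thus
\begin{equation}\label{Q}
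  \ell\,e_\ell\,q^\ell\,\Pi^k\,(t^2+p)^{k/2}\ge0.7\sqrt{\frac k{2\pi}}\;Q(t),
\end{equation}
where
\[
  Q(t)=A(t)^{\ell+\delta}e^{\delta(\lambda t-w)},\qquad
  A(t)=P\Big(\frac{e\lambda}w\Big)^we^{-\lambda t}(t^2+p)^{w/2}.
\]

We claim that $Q(t)\ge A_0^\ell$ for $1\le t\le w/\lambda$. This holds at the right endpoint, since $A(w/\lambda)=P(1+4\pi^2/w^2)^{w/2}\ge A_0$. Moreover,
\[
  (\log Q)'=-\lambda\ell+\frac{kt}{t^2+p}\le\frac{k-4\pi\ell}{2\sqrt p}.
\]
So $Q$ is decreasing, and the claim follows, except possibly when $p=1$ and $\delta=1/3$. In that case $\log Q$ is concave for $t\ge1$, and we need only check the left endpoint. There $A(1)>7.8$, so $Q(1)\ge0.29\cdot7.8^\ell\ge4^\ell$. This proves the claim.

By \eqref{tail}, \eqref{LS} and \eqref{Q}, we have $-\cL S>|\cL E|$ as soon as
\[
  0.7\,\beta\sqrt{\frac{w\ell}{2\pi}}\;\frac{A_0^\ell}{(\ell+1)^2}>C.
\]
The left side increases with $\ell\ge2$. At $\ell=2$ it exceeds $2.0$, $3.3$, $3.0$ for $p=1,2,3$, while $C=1.2$, $2.4$, $2.4$. Hence $\cL F=\cL E-\cL S>0$ throughout \eqref{range}, and Theorem~\ref{main} follows from Lemma~\ref{hess}.

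\section{Proof of Corollaries~\ref{zeta} and \ref{genus}}\label{proofcor}

Let $U$ be the neighborhood given by Theorem~\ref{main}, and let $L'\in U\setminus\{L\}$. The function $\Theta_{L'}-\Theta_L$ is positive, and by Poisson summation it decays rapidly at both $0$ and $\infty$. By analytic continuation,
\[
  \zeta(L',s)-\zeta(L,s)=\frac{\pi^s}{\Gamma(s)}\int_0^\infty\big(\Theta_{L'}(t)-\Theta_L(t)\big)t^{s-1}\,dt
\]
for all $s$. The right side is positive for $s>0$ and has positive derivative at $s=0$. This proves part (1) of Corollary~\ref{zeta}. Part (2) follows from Bernstein's theorem, which writes $f(r)$ as the integral of $e^{-\pi tr}$ against a positive measure.

For part (3), let $R(t)=\Theta_L(t)-1-t^{-k}$. We proved that $\cL R=\cL\Theta_L$ is positive for $t\ge1$, and hence for all $t>0$. Since $(t^{k+1}R')'=t^k\cL R$, the function $t^{k+1}R'$ is strictly increasing. By \eqref{fe} it tends to $0$ as $t\to0$, so $R'>0$. As $R(t)\to0$ when $t\to\infty$, we conclude that $R<0$. For $0<s<k$ this gives
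\[
  \pi^{-s}\Gamma(s)\zeta(L,s)=\int_0^\infty R(t)\,t^{s-1}\,dt<0.
\]

Finally, let $L$ and $L'$ be as in Corollary~\ref{genus}. The form $f=\Theta_{L'}-\Theta_L\in\M_k$ has constant term zero. Its coefficients of $q,\dots,q^\ell$ count vectors of $L'$, so they are non-negative and not all zero. By Theorem~\ref{pos}, $f/\Pi^k$ is a nonzero series with non-negative coefficients. Hence $f(t)>0$ for all $t>0$.

\end{document}
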